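# Two-Sided Bounds on the Collective Frequencies of a Self-Gravitating Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the collective frequencies of a Bose-Einstein condensate held together by a $1/r$ attraction from below as well as from above. The bounds are exact consequences of the Gross-Pitaevskii equation and hold for every multipole and every non-negative scattering length. Apart from the phase and translation modes, no excitation is slower than half the Kepler frequency fixed by the chemical potential. The monopole and quadrupole modes are never faster than twice that frequency. For higher multipoles we obtain a dispersion law valid within universal constants, and its exact asymptotic form on both sides of the crossover from surface gravity waves to single-atom orbits.

PACS numbers: 03.75.Kk, 04.40.-b, 95.35.+d

---

*Introduction* — A Bose gas with an interatomic attraction $-u/r$ needs no trap. Such an attraction can be induced by lasers [1], and the same mean-field equations describe Newtonian boson stars and the cores of ultralight dark matter halos. Giovanazzi, Kurizki, Mazets and Stringari [2] estimated the monopole and quadrupole frequencies $\omega_M$ and $\omega_Q$ by sum rules, and concluded that an effective plasma frequency governs the slow dynamics. Later work has added variational estimates [3] and numerical solutions of the linearized equations [4–8], which show hydrogen-like levels at high excitation [5,6].

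A sum rule gives only an upper bound and cannot exclude a softer mode. A numerical spectrum covers only the couplings and multipoles sampled. Nondegeneracy theorems such as that of Ref. [9] exclude extra zero modes but give no value for the gap. We know of no explicit lower bound on these frequencies.

In this paper we derive such bounds, together with upper bounds of the same order. For $N$ atoms of mass $m$ and chemical potential $\mu<0$, define the turning radius and the Kepler frequency

$$R=uN/|\mu|,\qquad \omega_K^2=uN/mR^3 .\tag{1}$$

For every scattering length $a\ge0$ we prove

$$\tfrac12\,\omega_K<\omega_M<2\omega_K,\qquad \tfrac12\,\omega_K<\omega_Q<2\omega_K, \tag{2}$$

and we show that no nonzero frequency lies below $\min(\omega_M,\omega_Q)$.

From now on lengths are in units of $\hbar^2/muN$ and energies in units of $mu^2N^2/\hbar^2$, with $\hbar=1$. Then $|\mu|=1/R$ and $\omega_K^2=R^{-3}$. For every $l\geq 2$, the lowest frequency $\omega_l$ of angular momentum $l$ (so $\omega_2=\omega_Q$) obeys

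$$\frac{\mathcal D_l}{18}\le\omega_l^2\le7\,\mathcal D_l,\qquad \mathcal D_l=\min\Big\{\frac l{R^3}+\frac{l^4}{R^4},\ \frac1{R^2}\Big\}. \tag{3}$$

As $l\to\infty$, along any sequence of ground states,

$$\frac{\omega_l^2}{l\,\omega_K^2}\to1\quad\text{if }\frac{l}{R^{1/3}}\to0,\qquad\quad \frac{\omega_l}{e_l}\to1\quad\text{if }\frac l{R^{1/3}}\to\infty, \tag{4}$$

where

$$e_l=\begin{cases} l(l+1)/2R^2, & (l+1)^2\le R,\\[2pt] 1/R-1/[2(l+1)^2], & (l+1)^2>R.\end{cases}\tag{5}$$

*Linearized Gross-Pitaevskii equation* — The ground state $\psi$, with density $n=\psi^2$ normalized to unity, solves

$$-\tfrac12\nabla^2\psi+(V-\mu)\psi=0,\qquad V=\Phi+gn,\qquad \Phi'=M/r^2 .\tag{6}$$

Here $M(r)$ is the fraction of atoms inside the radius $r$, $\Phi(\infty)=0$, and $g=4\pi s$, with $s=muN^2a/\hbar^2$ as in Ref. [2].

An energy minimizer exists for every $s\ge0$ [10,11]. It is smooth, positive, radial and non-increasing, has $\mu<0$, and decays exponentially with its derivatives. We use only these properties. They imply that $V\ge-1/r$ and that $M/r^3$ is non-increasing. We write $w=-\psi'/\psi$, $\langle h\rangle=\int hn\,d\mathbf r$ and $(f,h)=\int_0^\infty fh\,r^2dr$.

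The amplitude and phase fluctuations $f,\theta$ of multipole $l$ satisfy $L_l\theta=\omega f$ and $(A_l-B_l)f=\omega\theta$, with

$$L_l=-\tfrac12\nabla_l^2+V-\mu,\qquad A_l=L_l+2gn,\qquad B_l=2\psi G_l\psi .\tag{7}$$

Here $\nabla_l^2$ is the radial Laplacian with its centrifugal term. The operator $G_l=4\pi(-\nabla_l^2)^{-1}$ has the kernel $4\pi r_<^l/[(2l+1)r_>^{l+1}]$.

The squared frequencies form the spectrum of $L_l^{1/2}(A_l-B_l)L_l^{1/2}$, whose continuum starts at $\mu^2$. They are the min-max values of

$$Q_l[f]=\frac{(f,(A_l-B_l)f)}{(f,L_l^{-1}f)} .\tag{8}$$

For $l=0$ one imposes number conservation, $(\psi,f)=0$. Thus $\omega_M^2=\inf Q_0$, and $\omega_l^2=\inf Q_l$ for $l\ge2$.

We use two standard facts. First, a Schrödinger operator $S$ obeys $S\ge (S\phi)/\phi$ for any positive function $\phi$ that is $C^1$ and piecewise $C^2$ (the Jacobi-Barta inequality). In particular $L_0\geq0$. Second, $(f,L^{-1}f)=\sup_\theta[2(f,\theta)-(\theta,L\theta)]$, so a lower bound on $L$ gives an upper bound on $L^{-1}$.

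Differentiating Eq. (6) gives the translation mode $p=-\psi'$:

$$A_1p=B_1p=\psi\Phi' .\tag{9}$$

Since $\psi\Phi'>0$, the maximum principle gives $p>0$, and so $w>0$, for $r>0$.

*Pressure and virial identities* — Equation (6) reads $V-\mu=\frac12(w^2-w')-w/r$. Its derivative is

$$V'=\frac M{r^2}-2gnw=ww'-\frac{w''}2-\frac{w'}r+\frac w{r^2}.\tag{10}$$

Let $Y=r^2n(w'+gn)$, which is $2r^2$ times the radial pressure, and let $X=w+grn-M$. Then

$$Y'=2nX,\qquad X'=\frac{Y}{r^2n}-2grnw-4\pi r^2n .\tag{11}$$

The function $Y$ vanishes at zero and at infinity. At a negative minimum we would have $X=0$ and $Y''=2nX'<0$, which is impossible. Therefore *the radial pressure is never negative*: $w'+gn\ge0$.

Multiplying the first of Eqs. (11) by $r^{j+1}$, with $j\geq0$, and integrating by parts gives

$$2(j+1)\langle r^jw^2\rangle+(j+3)g\langle r^jn\rangle=2\langle r^{j-1}M\rangle+\tfrac12j(j+1)(j+3)\langle r^{j-2}\rangle .\tag{12}$$

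For $j=0$ this is the virial theorem $|H_{\rm grav}|=2H_{\rm kin}+3H_{\rm s}$, where $H_{\rm kin}=\langle w^2\rangle/2$, $H_{\rm s}=g\langle n\rangle/2$ and $H_{\rm grav}=-\langle M/r\rangle$. Combining it with $\mu=H_{\rm kin}+2H_{\rm grav}+2H_{\rm s}$, we find

$$\frac1R=3H_{\rm kin}+4H_{\rm s},\qquad \vartheta\equiv R|H_{\rm grav}|\in[\tfrac23,\tfrac34],\qquad RH_{\rm kin}=3-4\vartheta .\tag{13}$$

Apply the inequality $\int|\phi|^2/r\le\|\phi\|\,\|\nabla\phi\|$ to the relative coordinate of $\psi(\mathbf r_1)\psi(\mathbf r_2)$. It gives $2|H_{\rm grav}|\le H_{\rm kin}^{1/2}$. Since $2H_{\rm kin}\le|H_{\rm grav}|$, we obtain $|H_{\rm grav}|\le1/8$, and hence

$$R\ge16/3,\qquad \alpha\equiv(R/2)^{1/3}>4/3,\qquad \epsilon\equiv\sqrt{2R}=2\alpha^{3/2}>3.2 .\tag{14}$$

Next, for any $b>0$,

$$|H_{\rm grav}|+\frac{\langle r^2\rangle}{2b^3}=\int_0^\infty\Big[\frac{M^2}{2r^2}+\frac{r(1-M)}{b^3}\Big]dr\ge\frac9{10b},$$

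because the integrand is smallest for $M=\min(1,r^3/b^3)$. The choice $b^2=\frac53\langle r^2\rangle$ gives

$$\langle r^2\rangle\ge\frac{27R^2}{125\,\vartheta^2}\ge0.384R^2,\qquad \bar\omega^2\equiv\frac{|H_{\rm grav}|}{\langle r^2\rangle}\le\frac{125}{64}\,\omega_K^2 .\tag{15}$$

The quantity $\bar\omega$ is the effective plasma frequency of Ref. [2].

*Density profile near the turning radius* — Put $\chi=r\psi$, $z=-R\chi'/\chi$, $v=R/r$ and $y=1-v$. Then $Rw=z+v$, and $V\geq-1/r$ gives $\chi''\ge(2y/R)\chi$.

For $r\ge R$ define $Z(y)=\alpha+\alpha^2y$ if $y\le1/\alpha$, and $Z(y)=\epsilon\sqrt y$ otherwise. The line is tangent to the root, so $Z$ is $C^1$ and concave. It satisfies

$$Z^2-v^2\,dZ/dy\le\epsilon^2y .$$

On the linear part this reduces to $(1-\alpha y)^2\le(1-y)^2$, and on the other part it is immediate.

Consequently $\chi_1=\exp(-\int_R^rZ\,dr/R)$ obeys $\chi_1''\le(2y/R)\chi_1$. The Wronskian $\chi'\chi_1-\chi\chi_1'$ is then non-decreasing. It vanishes at infinity, so it is non-positive, which means $z\ge Z$. Using the concavity of $Z$, we have for $r\ge R$

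$$z\ge\alpha,\qquad z\ge\epsilon\sqrt y,\qquad z\ge v+\epsilon y .\tag{16}$$

The first inequality gives $\int_R^\infty\chi^2dr\le R\chi(R)^2/2\alpha$.

For the interior use $\sigma=\alpha(1-r/R)\in[0,1)$ and $\hat\chi=\chi/\chi(R)$. By Eqs. (14) and (16),

$$\hat\chi(0)=1,\qquad \hat\chi_\sigma(0)\ge1,\qquad \hat\chi_{\sigma\sigma}\ge-\frac{4\sigma}{1-3\sigma/4}\,\hat\chi .$$

The polynomial $P=1+\sigma-2\sigma^3$ has $P(0)=P_\sigma(0)=1$. It obeys the reversed differential inequality, because $0<P\le3-9\sigma/4$ on $[0,1)$. A second Wronskian comparison gives $\hat\chi\ge P$.

Since $\int_0^1P^2d\sigma=116/105>1$, the interior contains at least twice as many atoms as the exterior. With $z\geq\alpha$ this yields, for $r\ge R$,

$$1-M(r)\le\tfrac13e^{-2\alpha(r/R-1)}\le\tfrac13v^2,\qquad 1-M(R)\le\frac3{2\alpha}.\tag{17}$$

The last bound follows from the exterior integral and $\frac{4\pi}3R^3n(R)\le1$.

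The Schwarz inequality now gives $\langle n\rangle\ge1/(3\pi R^3)$, while Eq. (13) gives $g\langle n\rangle\le1/2R$. Hence

$$g\le3\pi R^2/2 .\tag{18}$$

Thus $R\to\infty$ in the Thomas-Fermi limit $s\to\infty$.

We need two further pointwise estimates. For $r>R$, Eq. (6) gives $\psi''\ge2g\psi^3$. Integration from infinity gives $\psi'^2\ge g\psi^4$, that is, $(1/\psi)'\ge\sqrt g$. Together with Eq. (17) this yields

$$gn\le(r-R)^{-2},\qquad \Phi+\frac1r=\int_r^\infty\frac{1-M}{r'^2}\,dr'\le\frac1{6\alpha R}\qquad(r>R).\tag{19}$$

Finally, $V'\le1/r^2$, so $V\le V(r)+d/r^2$ on the interval $[r,r+d]$. Test $L_0\ge0$ with a function $f$ such that $rf$ is half a sine wave on this interval. Taking $d=r^{2/3}$, we obtain for all $r$

$$V-\mu\ge-(\pi^2/2+1)\,r^{-4/3}\ge-6\,r^{-4/3}.\tag{20}$$

*Upper bounds for all multipoles* — Let $l\geq2$ and $f=r^{l-1}p$. Then $L_l(r^l\psi)=lf$. From Eq. (9) and the kernel of $G_l$,

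$$(A_l-B_l)f=r^{l-1}\Big[\psi\Phi'-4\pi\psi\, r^{-2l}\!\int_0^rn\,r'^{2l}dr'-(l-1)\Big(\frac pr\Big)'\Big].$$

Inserting this in Eq. (8) and integrating by parts gives

$$\omega_l^2\le\gamma_l\,l\,\frac{\langle r^{2l-5}M\rangle}{\langle r^{2l-2}\rangle}+l(l-1)\frac{\langle r^{2l-4}w^2\rangle}{\langle r^{2l-2}\rangle},\qquad\gamma_l=\frac{2(l-1)}{2l+1}.\tag{21}$$

The first term is Chandrasekhar's estimate for the Kelvin modes of a star [12]. The second is the analog of Stringari's kinetic correction for trapped gases [13].

For $l=2$, Eq. (21) is the quadrupole sum rule of Ref. [2]. Equations (13) and (15) turn it into $R^3\omega_Q^2\le\frac{125}{27}\vartheta^2(12-\frac{76}5\vartheta)<3.85$. The monopole sum rule gives $\omega_M^2\le(2H_{\rm kin}+6H_{\rm s})/\langle r^2\rangle\le2\bar\omega^2<3.91\,\omega_K^2$. These are the upper bounds in Eq. (2).

For general $l$, the first ratio in Eq. (21) is an average of the non-increasing function $M/r^3$. Raising $l$ moves the weight outward, so this ratio is at most $\bar\omega^2$. Also, for $k\ge\beta\ge2$,

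$$\langle r^{k-\beta}\rangle/\langle r^k\rangle\le1/\langle r^\beta\rangle\le(0.384R^2)^{-\beta/2}.\tag{22}$$

Eliminate $w^2$ from Eq. (21) by means of Eq. (12), dropping the contact term. This gives

$$\omega_l^2\le l(l-1)\Big[\Big(\frac2{2l+1}+\frac1{2l-3}\Big)\bar\omega^2+\frac{(l-2)(2l-1)}{2\,(0.384R^2)^2}\Big]\le\frac{3l}{R^3}+\frac{7l^4}{R^4}.\tag{23}$$

A different trial function is better at large $l$. The Schwarz inequality $(f,f)^2\le(f,L_lf)(f,L_l^{-1}f)$ and $B_l\geq0$ imply the Hartree-Fock bound

$$\omega_l\le(f,(L_l+gn)f)/(f,f).\tag{24}$$

For $f$ spread over a distant shell, the Coulomb tail outweighs the kinetic energy, so $\omega_l<1/R$.

Now let $rf$ be half a sine wave on $[r_0+d,r_0+2d]$, with $r_0=\max\{R,(l+1)^2\}$ and $d=R^{2/3}$. By Eq. (19), the right side of Eq. (24) is at most

$$\frac{l(l+1)}{2r_0^2}+\frac1R-\frac1{r_0}+\frac{2d}{R^2}+\frac{\pi^2}{2d^2}+\frac2{d^2}+\frac1{6\alpha R}.$$

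The first three terms sum to at most $e_l$. Therefore

$$\omega_l\le e_l+10\,R^{-4/3}.\tag{25}$$

*Lower bound for the compressional modes* — Write a radial fluctuation as $2\psi f=-\nabla\cdot(n\zeta\mathbf r)$. It suffices to take $\zeta$ smooth and of compact support, since the corresponding $f$ are dense among number-conserving fluctuations. Set

$$d\nu=nr^4dr,\qquad K\zeta=-\frac{(nr^4\zeta')'}{2nr^4},\qquad U=w'+\frac wr .$$

Then $(f/\psi)'=r(K+U)\zeta$, and the pieces of Eq. (8) are

$$\begin{aligned}(f,L_0f)&=\tfrac12\int[(K+U)\zeta]^2d\nu, & 2g(f,nf)&=\tfrac g2\int[(n\zeta)']^2r^4dr,\\ (f,B_0f)&=2\pi\int n\zeta^2d\nu, & (f,L_0^{-1}f)&=\tfrac12\int\zeta^2d\nu .\end{aligned}$$

Integration by parts gives

$$\int[(K+U)\zeta]^2d\nu=\int\big[(K\zeta)^2+U\zeta'^2+(KU+U^2)\zeta^2\big]d\nu,$$

$$\int[(n\zeta)']^2r^4dr=\int\big[n\zeta'^2-(n''+4n'/r)\zeta^2\big]d\nu .$$

With $q=w/r$, Eq. (10) reads $V'/r=Kq+q^2$. Applying $r\,d/dr+4$ to it gives $KU+U^2=V''+3V'/r$. Collecting terms and using Poisson's equation, we obtain

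$$Q_0\int\zeta^2d\nu=\int\Big[(K\zeta)^2+\Big(\frac wr+w'+gn\Big)\zeta'^2+\Big(\frac M{r^3}-\frac{gn'}r\Big)\zeta^2\Big]d\nu .\tag{26}$$

This is a quantum version of the classical energy integral for radial stellar pulsations. The choice $\zeta=1$ reproduces the monopole sum rule. Since $w'+gn\geq0$, every term is non-negative.

The restoring force $M/r^3$ vanishes at infinity, so the gradient terms must control the tail. For any $t>0$ and any Lipschitz function $F$,

$$\int(K\zeta)^2d\nu\ge\int(t\zeta'^2-t^2\zeta^2)\,d\nu,\qquad (q+t)\zeta'^2\ge F(\zeta^2)'-\frac{F^2\zeta^2}{q+t}.$$

One more integration by parts gives

$$\omega_M^2\ge\inf_r\Big[\frac M{r^3}+2\Big(w-\frac2r\Big)F-F'-\frac{F^2}{q+t}-t^2\Big].\tag{27}$$

Choose $t=\epsilon/10R^2$. Take $F=0$ for $r\le R$ and $F=\epsilon y/3R^3$ for $r>R$. Let $E$ be $R^3$ times the bracket in Eq. (27). For $r<R$ we have $E\ge\frac23-0.02$. For $r>R$, Eqs. (14), (16) and (17) give

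$$E\ge v^3-\frac{v^5}3+\Big[\frac43-\frac2{9\,(2v^2+3.2\,vy+0.32)}\Big]y^2-0.21v^2-0.02 .$$

For $v\le0.3$ the square bracket exceeds $0.63$, so $E>0.63\times0.49-0.04>0.26$.

For $v\ge0.3$ the square bracket exceeds $1.14$. Moreover $v^3-v^5/3\ge v-0.42$ on $[0,1]$, the difference being smallest at $v^2=(9-\sqrt{21})/10$. Hence $E\ge0.70-1.28v+0.93v^2>0.259$.

Thus $\omega_M>\omega_K/2$.

*Lower bounds for the shape modes* — Let $l\ge2$. The kernel of $B_l$ is positive and at most $3/(2l+1)$ times that of $B_1$. A comparison with the dipole kernel also underlies the nondegeneracy proof of Ref. [9]; here we use it quantitatively. The inequality

$$2|f(r)f(r')|\le f(r)^2\frac{p(r')}{p(r)}+f(r')^2\frac{p(r)}{p(r')}$$

and Eq. (9) give $B_l\le\frac3{2l+1}\Phi'/w$. The Jacobi-Barta inequality with $\phi=p$ gives $A_l\geq A_1\ge\Phi'/w$. Therefore

$$\gamma_lA_l\le A_l-B_l\le A_l .\tag{28}$$

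By the min-max principle, neglecting the fluctuation of $\Phi$ (the Cowling approximation) overestimates any squared frequency of multipole $l$ by at most the factor $1/\gamma_l$.

Since $V\ge-1/r$, the hydrogen spectrum gives $L_j\ge1/R-1/[2(j+1)^2]$ for every real $j\ge0$. This is $L_l\ge e_l$ when $(l+1)^2>R$. Otherwise take $j=\sqrt R-1$ and write $L_l=(1-\lambda)L_0+\lambda L_j$, with $\lambda=l(l+1)/[j(j+1)]\le1$. Then $L_l\ge\lambda/2R\ge e_l$. In both cases Eqs. (8) and (28) yield

$$\omega_l^2\ge\gamma_l\,e_l^2 .\tag{29}$$

To capture the gravitational restoring force, apply the Jacobi-Barta inequality with $\phi=r^l\psi$ for $r\le R$ and $\phi=R^le^{l(r/R-1)}\psi$ for $r>R$. It gives $L_l\ge W$, where

$$W=\frac{lw}r\ \ (r<R),\qquad W=\frac l{R^2}(Rw-D)\ \ (r>R),\qquad D=v-\frac{v^2}2+\frac l2(1-v^2).\tag{30}$$

Suppose that $D\le(1-\kappa)Rw$ for all $r>R$, with some $0<\kappa\leq1$. Then $W\ge\kappa lw/R$ there.

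For $0\le\tau\le1$ we have $A_l\ge W_+\equiv(1-\tau)\Phi'/w+\tau W$, and also $L_l^{-1}\le1/W$. Thus $\omega_l^2\ge\gamma_l\inf(W_+W)$. Inside the turning radius, $W_+W\ge(1-\tau)\,lM(R)/R^3$. Outside it, Eq. (16) gives $w^2\ge2y/R$. Hence

$$\omega_l^2\ge\frac{\gamma_l\,l}{R^3}\,\inf_{r\ge R}\big[(1-\tau)\kappa Mv^2+2\tau\kappa^2l\,y\big].\tag{31}$$

We now show that

$$\omega_l^2\ge\frac{\gamma_l\,l}{3R^3}\qquad\text{whenever }(l+1)^2\le R .\tag{32}$$

If $R\le\frac34l(l+1)^2$, this follows from Eq. (29).

Otherwise $\alpha^3>27/4$ and $l^2<4\epsilon^2/27$. We have $2v-\frac32v^2\le\frac23$ and $1-v^2=y(2-y)\le\frac43\sqrt{2y/3}$. Equation (16) then gives

$$3D-v\le\tfrac23+2l\sqrt{2y/3}\le0.353\,\alpha+0.629\,\epsilon\sqrt y\le z .$$

So $\kappa=2/3$ is admissible. With $\tau=1/4$ and Eq. (17), the bracket in Eq. (31) is at least

$$\frac{v^2}2-\frac{v^4}6+\frac49(1-v)=\frac13+\frac{1-v}{18}\,(3v^3+3v^2-6v+2).$$

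The cubic exceeds $0.1$ on $[0,1]$, which proves Eq. (32).

*Spectral gap and dispersion law* — For $R\ge9$, Eq. (32) gives $R^3\omega_Q^2\ge4/15$. For $R<9$, Eq. (29) gives $R^3\omega_Q^2\ge R/10\ge8/15$. Both values exceed $1/4$, so Eq. (2) is proved.

As $l$ grows, $A_l-B_l$ increases and $L_l^{-1}$ decreases. Hence $\omega_l\ge\omega_Q$ for $l\ge2$. In the same way, $Q_1[f]\ge Q_0[f]\ge\omega_M^2$ whenever $(\psi,f)=0$. This is a single linear constraint, so the dipole sector has at most one level below $\omega_M$, and that level is the translation mode. The gap is therefore $\min(\omega_M,\omega_Q)$. By Eq. (15), it exceeds $0.35\,\bar\omega$.

The upper bound in Eq. (3) follows from Eq. (23) and $\omega_l<1/R$. For the lower bound we use $\gamma_l\ge2/5$. If $(l+1)^2\le R$, Eqs. (29) and (32) give

$$\omega_l^2\ge\frac25\max\Big\{\frac l{3R^3},\frac{l^4}{4R^4}\Big\}\ge\frac2{35}\,\mathcal D_l .$$

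If $(l+1)^2>R$, Eq. (29) gives $\omega_l^2\ge1/10R^2\geq\mathcal D_l/10$.

It remains to derive the two limits in Eq. (4).

(a) *Gravity-wave regime* — Let $l\to\infty$ with $l/R^{1/3}\to0$. Since $D\le(l+1)/2$ and $Rw\ge\alpha$, we may take $\kappa=1-(l+1)/2\alpha$ in Eq. (31). With $\tau=1/l$, Eq. (17) and $v^2+2y\ge1$, we find

$$R^3\omega_l^2\ge\gamma_l\,(l-1)\Big(1-\frac3{2\alpha}\Big)\Big(1-\frac{l+1}{2\alpha}\Big)^2=l\,[1-o(1)] .$$

For the upper bound, multiply Eq. (6) by $r^j\psi$, integrate, and use Eq. (20):

$$\langle r^jw^2\rangle=\tfrac12j(j+1)\langle r^{j-2}\rangle-2\langle r^j(V-\mu)\rangle\le\tfrac12j(j+1)\langle r^{j-2}\rangle+12\langle r^{j-4/3}\rangle .$$

By Eq. (22), the second term of Eq. (21) is then $O(l^4R^{-4}+l^2R^{-10/3})=o(l/R^3)$.

For the first term, fix $0<\eta<1/4$ and let $r_k=(1-k\eta)R$. For large $R$, a fraction at least $\eta^2/6$ of the atoms lies beyond $r_2$. This is clear if $M(r_1)\le1-\eta/2$. Otherwise

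$$\mu-\Phi(r_1)\ge M(r_1)/r_1-1/R\ge\eta/2R ,$$

and Eq. (20) gives $gn(r_1)\ge\eta/4R$ for large $R$. By Eq. (18), $n\geq\eta/(6\pi R^3)$ for $r\le r_1$, so the shell $r_2<r<r_1$ contains the stated fraction.

Splitting the average at $r_3$ now gives

$$\frac{\langle r^{2l-5}M\rangle}{\langle r^{2l-2}\rangle}\le\frac1{r_3^3}\Big[1+\frac6{\eta^2}\Big(\frac{r_3}{r_2}\Big)^{2l-2}\Big].$$

Letting $l\to\infty$ and then $\eta\to0$ proves $R^3\omega_l^2/l\to1$. This is the deep-water law for the wavenumber $l/R$ and the surface gravity $1/R^2$. Its counterpart for trapped gases is discussed in Ref. [14].

(b) *Single-particle regime* — Let $l/R^{1/3}\to\infty$. Equation (29) gives $\omega_l/e_l\ge\sqrt{\gamma_l}\to1$.

If $(l+1)^2\le R$, Eq. (25) gives $\omega_l/e_l-1\le20R^{2/3}/l^2\to0$. If $(l+1)^2>R$, then $e_l>1/2R$. Equation (25) and $\omega_l<1/R$ give

$$\frac{\omega_l}{e_l}-1\le\min\Big\{\frac{20}{R^{1/3}},\frac R{(l+1)^2}\Big\}\le\Big[\frac{20^3}{(l+1)^2}\Big]^{1/4}\to0 .$$

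The mode thus has the energy of one atom circling the cloud at the radius $R$ for $l\lesssim\sqrt R$, and that of a circular Bohr orbit for larger $l$.

*Conclusions* — We have bounded the lowest frequency of every multipole of a self-gravitating condensate on both sides, uniformly from $s=0$ to the Thomas-Fermi limit. The conclusion of Ref. [2], that the plasma frequency sets the scale of the slow dynamics, rested on upper bounds and on numerical solutions in one limit. It now holds as an inequality for the whole spectrum: no nonzero frequency lies below $0.35\,\bar\omega$. The bounds also show where this scale stops governing the surface modes, at $l\sim R^{1/3}$, and they give the exact leading behavior at large $l$ on both sides of that crossover.

Published numerical values indicate how much room is left in Eq. (2). At $s=0$ they correspond to $\omega_M/\omega_K\approx1.04$ and $\omega_Q/\omega_K\approx1.61$ [2,5,8]. In the Thomas-Fermi limit they correspond to $1.94$ and $1.23$ [2]. The upper constant is therefore nearly optimal, while the lower one could be raised by at most a factor of about two.

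Within the crossover we have determined $\omega_l$ only up to the constants of Eq. (3). Negative scattering lengths are not covered. There the monopole frequency vanishes at the collapse threshold [2], so a uniform gap of the form (2) cannot hold.
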